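# A short proof of the classification of $\mathbb Z\times\mathbb Z$-graded Lie algebras generated by the Virasoro algebra and $\mathfrak{sl}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Zhang and Zhao classified the $\mathbb Z\times\mathbb Z$-graded Lie algebras with components of dimension at most one that are generated by the centerless Virasoro algebra and $\mathfrak{sl}_2$. We give a short proof of the full theorem. A finite-difference argument shows that the basic structure constants are polynomials of degree at most three. This replaces the elimination in the original proof. The only classification result we use is the standard list of simple Virasoro modules of the intermediate series.

## 1. Introduction

Let $K$ be a field of characteristic $0$. Let $W$ be the centerless Virasoro algebra, with basis $L_k$ $(k\in\mathbb Z)$ and bracket $[L_k,L_l]=(l-k)L_{k+l}$. Throughout, $A=\bigoplus A_{i,j}$ is a $\mathbb Z\times\mathbb Z$-graded Lie algebra over $K$ with $\dim A_{i,j}\le 1$, such that:

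* **(H1)** $\bigoplus_i A_{i,0}=W$, with $L_i\in A_{i,0}$;
* **(H2)** $A_{0,-1}\oplus A_{0,0}\oplus A_{0,1}\cong\mathfrak{sl}_2$;
* **(H3)** $A$ is generated by $W$ and $A_{0,\pm1}$.

An abstract isomorphism in (H1) gives nothing more, up to rescaling the first degree, because the only ad-diagonalizable elements of $W$ are the multiples of $L_0$.

We call $A_j=\bigoplus_iA_{i,j}$ the $j$-th *row*. The *mirror image* of a graded algebra is obtained by replacing $j$ with $-j$. This preserves (H1)–(H3).

### The algebras

For $\alpha,\beta\in K$ with $\alpha\ne0$, put $\delta_j=j\beta-1$. Let $D(\alpha,\beta)$ have basis $e_{x,j}$ $(j\in\mathbb Z,\ x\in j\alpha+\mathbb Z)$, where $e_{x,j}$ has degree $(x-j\alpha,j)$, and bracket
$$[e_{x,j},e_{y,l}]=(x\delta_l-y\delta_j)\,e_{x+y,\,j+l}.\tag{1}$$
This is the Poisson bracket of the formal monomials $\exp(xs)\,t^{-\delta_j}$. We identify $e_{k,0}$ with $L_k$.

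Call the index $(x,j)$ *exceptional* if $x=0$ and $\delta_j\in\{0,1\}$. There are at most two such indices. An exceptional $e_{0,j}$ is central if $\delta_j=0$, and it never occurs in the value of a bracket if $\delta_j=1$.

**The algebra $S(\alpha,\beta)$** is obtained from $D(\alpha,\beta)$ by omitting the exceptional vectors and reading them as $0$. If $\beta=\pm1$, we keep only the rows with $\beta j\le1$. These form a subalgebra, since row $\beta$ is abelian.

**The central extension $S(\alpha,\beta;p,q,r)$** is obtained by adding to the right side of (1), when $x+y=0$, the term
$$px\,\mathbf c_1\quad\text{if }\delta_{j+l}=0,\qquad\qquad(qx+r\delta_j)\,\mathbf c_2\quad\text{if }\delta_{j+l}=1.\tag{2}$$
A central element is adjoined only if it actually occurs in a bracket, as (H3) requires.

To see that (2) defines cocycles, put $u=(x,\delta_j)$ and $v=(y,\delta_l)$. The coefficient in (1) is $\det(u,v)$, and those in (2) are linear in $u$. So the cocycle identity follows from
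$$\det(v,w)u+\det(w,u)v+\det(u,v)w=0.$$
The terms lost by omitting exceptional vectors are zero anyway.

**The algebra $C(\alpha)$** is built from $D=D(\alpha,-1)$ and its subalgebra $D^+=\bigoplus_{j\ge-1}D_j$. It is the extension of $D^+$ by the abelian ideal $D/D^+$ in which
$$[e_{x,-1},e_{y,-1}]=(y-x)\,e_{x+y,-2},$$
the cocycle being zero on all other pairs of rows. The cocycle identity has content only for the rows $(0,-1,-1)$ and $(-1,-1,-1)$, where it is immediate. Every component of $C(\alpha)$ has dimension one.

> **Theorem** (Su–Zhang–Zhao [SZZ, Theorem 1.1]). As a graded Lie algebra, $A$ is isomorphic to some $S(\alpha,\beta;p,q,r)$, to some $C(\alpha)$, or to the mirror image of some $C(\alpha)$.

This is exactly the list in [SZZ], in a uniform notation:

* $S(\alpha,0)$ is $\mathrm{Vir}(\alpha)$.
* For $\beta\neq0$, put $\alpha'=\alpha/\beta$, $\beta'=1/\beta$ and $L_{i,j}=\beta'e_{i+j\alpha,j}$. With $x=i+j\alpha$ we have $\alpha'j+\beta'i=\beta'x$ and $\alpha'+i=x-\alpha'\delta_j$. So (1) and (2) give the algebras $\mathcal B(\alpha',\beta';a_1,a_2,a_2')$ if $\beta\ne\pm1$, and $\mathcal B^+(\alpha',\pm1;a_1,a_2,a_2')$ if $\beta=\pm1$.
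* $C(\alpha)$ and its mirror image are $\mathcal C(\alpha)$ and $\bar{\mathcal C}(\alpha)$. Take $L_{i,j}=e_{i+j\alpha,j}$ for $j\ge-1$, and $L_{i,j}=(-j-2)!\,e_{i+j\alpha,j}$ for $j\le-2$. (The last subscript in [SZZ, (1.4)] should read $i+k,\,j+\ell$.)

### Previous work

The study of such algebras was begun by Osborn and Zhao [OZ]. The algebras with bracket (1) go back to Block [B].

The proof in [SZZ] is the only proof of the full theorem that I know. It solves a recurrence for the bracket $A_{-1}\times A_1\to W$ by elimination. This gives a polynomial condition of degree eight in two parameters, and four families of cases. The multiplication table is then rebuilt row by row. The proof has 71 numbered formulas. It quotes the classification of modules of the intermediate series, a normalization theorem from [OZ], and the second cohomology of Block algebras from [DZ].

Iohara and Mathieu [IM2] later classified all equivariant bilinear maps between modules of the intermediate series. Their theorem could replace the elimination, but its proof is long and rests on a $6\times6$ determinant computed with Maple. Their classification of Lie algebras on a lattice [IM1] uses that theorem. It assumes graded simplicity and that all components are nonzero, so it does not contain the theorem above.

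### What is new

The contribution of this paper is the proof. It makes three simplifications.

1. One finite-difference argument (§3, Step 1) shows that the bracket $A_{-1}\times A_1\to W$ is polynomial of degree at most $3$. No elimination is needed.
2. One comparison lemma (§4) replaces all the row-by-row inductions.
3. The central extensions and the degenerate case $\beta=\pm1$ are settled directly with the operators $L_{-k}L_k$ (§§5–6). We need neither [DZ] nor [OZ], nor the classification of indecomposable modules.

Some ideas are borrowed. The comparison lemma is Kac's local Lie algebra argument [K], which is also used in [IM1]. The polynomial dependence of $L_{m-i}L_{m+i}$ on $i$ underlies the "differentiators" of Billig and Futorny [BF]. The two uses of observation (R) below streamline computations in [SZZ, Lemmas 3 and 4.2a].

## 2. Preliminaries

We write $L_kv$ for $[L_k,v]$, and $M(x)$ for the $L_0$-eigenspace of weight $x$ in a $W$-module $M$. "Almost all" means all but finitely many. A subscript denoting a weight ranges over the appropriate coset of $\mathbb Z$.

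By (H2), $L_0$ acts on $A_{0,\pm1}$ by $\pm\alpha$ for some $\alpha\ne0$, and $[A_{0,-1},A_{0,1}]\neq0$. By (H3), $A_{i,j}=A_j(i+j\alpha)$.

We use two observations.

**(G)** Let $U_{-1},U_0,U_1$ be subspaces of rows $-1,0,1$ of a graded Lie algebra, with $[U_j,U_l]\subset U_{j+l}$ whenever $|j+l|\le1$. Then the subalgebra they generate has rows $U_j$, where $U_{\pm(n+1)}=[U_{\pm1},U_{\pm n}]$ for $n\ge1$.

Indeed, by the Jacobi identity, $\sum U_j$ is stable under bracketing with the generators. In particular, the $W$-module $A_{\pm1}$ is generated by $A_{0,\pm1}$, and $A_{\pm(n+1)}=[A_{\pm1},A_{\pm n}]$.

**(R)** Let $u_x$ be vectors in a space of dimension at most one, and let $\ell_y$ be linear forms on it. If $\ell_y(u_x)=\kappa+\mu x+\nu y$ for two values of $x$ and two values of $y$, then $\mu\nu=0$.

Indeed, the $2\times2$ determinant of these numbers is $-\mu\nu(x-x')(y-y')$, and it must vanish.

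### Thin modules

Call a $W$-module *thin* if $M=\bigoplus_{x\in\xi+\mathbb Z}M(x)$ with all $\dim M(x)\le1$. The rows of $A$ are thin. Let $T(\xi,a)$ be the module with basis $v_x$ $(x\in\xi+\mathbb Z)$ and action
$$L_kv_x=(x+ak)\,v_{x+k},\tag{3}$$
where $v_0$ is omitted and read as $0$ if $a\in\{0,1\}$. Replacing $v_x$ by $v_x/x$ changes $a=0$ into $a=1$, so these two values are interchangeable. Each nonzero row $S_j$ of $S(\alpha,\beta)$ is $T(j\alpha,\delta_j)$.

We quote the following standard result, which is also the starting point of [SZZ].

> **Fact** (Kaplansky–Santharoubane [KS]; see also [Z]). The modules $T(\xi,a)$ are simple, and every nontrivial simple thin module is isomorphic to one of them.

This is often stated over $\mathbb C$, and the general case follows. The structure constants lie in a countable subfield of $K$, which embeds in $\mathbb C$. The eigenvalues of $L_{-1}L_1$ and $L_{-2}L_1^2$ show that this subfield contains $a(1-a)$ and $a(1-a)(1+a)$, hence $a$.

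**Lemma 1.** Let $M$ be thin, with $M\ne M(0)$. There are $a\in K$ and basis vectors $v_x$ of $M(x)$, for all $x\ne0$, such that:

(a) formula (3) holds whenever $x\neq0$ and $x+k\ne0$;

(b) $L_{-k}L_k$ acts on every $M(x)$ as $x(x+k)+\chi(M)k^2$, where $\chi(M)=a(1-a)$;

(c) if $M$ is generated by a vector of nonzero weight, then $v_x\mapsto v_x$ extends to an epimorphism $M\to T(\xi,a)$.

*Proof.* Let $N$ be a submodule generated by a nonzero vector of nonzero weight, with $N=M$ in case (c). Let $N'$ be a maximal submodule of $N$. By the Fact, $N/N'\cong T(\xi,a)$. This quotient uses up all nonzero weights, and also the weight $0$ if $a\notin\{0,1\}$. So $N'$ and $M/N$ are trivial modules, and they vanish unless $a(1-a)=0$.

This gives (a) and (c). The scalar in (b) can be computed in whichever of $N'$, $N/N'$, $M/N$ contains the weight $x$. ∎

If $M=M(0)$, put $\chi(M)=0$. Then (b) still holds.

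**Lemma 2.** If thin modules $M,N$ admit a nonzero bilinear form $\omega\colon M\times N\to K$ invariant under $L_1$ and $L_{-1}$, then $\chi(M)=\chi(N)$.

*Proof.* The form is also $L_0$-invariant, so $\omega(u,v)\ne0$ for some $u\in M(x)$ and $v\in N(-x)$. The identity $\omega(L_{-1}L_1u,v)=\omega(u,L_1L_{-1}v)$ gives $x(x+1)+\chi(M)=x(x+1)+\chi(N)$. ∎

**Lemma 3.** Let $h$ be a vector-valued function on a cofinite subset of $\xi+\mathbb Z$. Suppose that for almost all $x$ there is a vector $\mu(x)$ such that
$$h(x+i)+h(x-i)=2h(x)+i^2\mu(x)$$
for all $i\in\mathbb Z$ for which the left side is defined. Then $h$ is a polynomial of degree at most $3$. If $\mu=0$, its degree is at most $1$.

*Proof.* Comparing $i=1$ with $i=2$ shows that the fourth differences of $h$ vanish on some half-line $x_0+\mathbb N$. There $h$ agrees with a polynomial $P$ of degree at most $3$. The polynomial $P$ satisfies the same identity with $P''$ in place of $\mu$. Taking $i=1$ gives $\mu(x)=P''(x)$ for all $x$ far enough along the half-line. For such an $x$, the identity gives $h(x-i)=P(x-i)$ for all $i>0$ with $h(x-i)$ defined. ∎

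## 3. The bracket $A_{-1}\times A_1\to W$

Apply Lemma 1 to $A_1$ and $A_{-1}$. We get parameters $a,b$ and vectors $E_x\in A_1(x)$, $F_y\in A_{-1}(y)$ for $x,y\ne0$.

**Proposition 4.** These can be chosen so that $a+b=-2$ and $[F_y,E_x]=(ay-bx)L_{x+y}$.

*Proof.* Since the parameters $0$ and $1$ are interchangeable, we may start with $a\ne1$ and $b\ne1$. Write
$$[F_y,E_x]=c(x,y)L_{x+y},\qquad g(x)=c(x,-x).$$
By (H2), $g(\alpha)\ne0$.

**Step 1: $g$ is a polynomial of degree at most $3$.** Fix $x\neq0$, and let $m,i$ be integers different from $\pm x$. Put $E=E_{x-m}$ and $F=F_{-x-m}$. By the Leibniz rule,
$$[L_{m-i}F,L_{m+i}E]+[L_{m+i}F,L_{m-i}E]=\Omega[F,E]-[\Omega F,E]-[F,\Omega E],$$
where $\Omega=L_{m-i}L_{m+i}$. By (3), each term on the right is a polynomial in $i$ of degree at most $2$. The left side is $-\bigl(H(m,i)+H(m,-i)\bigr)L_0$, where
$$H(m,i)=\bigl(x-(1-a)m+ai\bigr)\bigl(x+(1-b)m+bi\bigr)\,g(x+i).$$
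Hence, for each $m\ne\pm x$,
$$H(m,i)+H(m,-i)\ \text{ is a polynomial in } i \text{ of degree at most }2.\tag{4}$$
Now take the second difference in $m$. The result is
$$-2(1-a)(1-b)\bigl(g(x+i)+g(x-i)\bigr).$$
So $g(x+i)+g(x-i)$ is an even polynomial in $i$ of degree at most $2$, and Lemma 3 applies.

**Step 2: $g$ is a monomial of degree $-1-a-b$.** Applying $L_k$ to $[F_y,E_x]$ gives
$$(x+y-k)\,c(x,y)=(x+ak)\,c(x+k,y)+(y+bk)\,c(x,y+k)\tag{5}$$
whenever $x,y,x+k,y+k$ are nonzero. With $s=x+y$ and $k=-s$, this reads
$$2s\,c(x,y)=(x-as)\,g(-y)+(y-bs)\,g(x).\tag{6}$$
The right side is a polynomial that vanishes when $s=0$. So $c$ agrees with a polynomial $P(x,y)$ for $s\ne0$.

Equation (5) holds for $P$ on a translate of $\mathbb Z^3$ with finitely many planes removed, hence identically. For $y=-x$ and $k\ne0,\pm x$, equation (5) expresses $c(x,-x)$ through values with $s\ne0$. Therefore $c=P$ for $s=0$ as well.

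The coefficient of $k$ in (5) is Euler's identity
$$x\,\partial_xP+y\,\partial_yP=-(1+a+b)P.$$
Thus $P$ is homogeneous of degree $d=-1-a-b$. Consequently $g(x)=\gamma x^d$, with $\gamma\ne0$ and $d\in\{0,1,2,3\}$.

**Step 3: the cases $d\geq1$.** By (4), the coefficient of $i^4$ in $H(m,i)$ vanishes.

If $d=3$, this coefficient is $\gamma\bigl((3ab+a+b)x+(a-b)m\bigr)$. Since $a+b=-4$, we get $a=b=-2$. Then $3ab+a+b=8\neq0$, a contradiction.

If $d=2$, the coefficient is $\gamma ab$, so $a=0$ or $b=0$. Replace $E_x$ by $E_x/x$, or $F_y$ by $F_y/y$, accordingly. The zero parameter becomes $1$. Now $a+b=-2$ and $g$ is a nonzero multiple of $x$, just as when $d=1$.

In both of these cases we rescale so that $g(x)=2x$. Then (6) gives $c(x,y)=ay-bx$ for $s\neq0$, and this formula agrees with $g$ for $s=0$.

**Step 4: $d=0$ is impossible.** Here $a+b=-1$, and we may take $c=1$. For $x,z\neq0$ and almost all $y$,
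$$[F_y,[E_x,E_z]]=L_{x+y}E_z-L_{y+z}E_x=(1-a)(z-x)E_{x+y+z}.$$
Since $a\ne1$, each $A_2(w)$ has a basis vector $G_w$ with $[F_y,G_w]=E_{w+y}$ for almost all $y$. Applying $\operatorname{ad}F_y$ shows that
$$[E_x,E_z]=(1-a)(z-x)G_{x+z},\qquad L_kG_w=\bigl(w+(2a+1)k\bigr)G_{w+k}.$$
For the second formula, use $[F_y,L_kG_w]=L_kE_{w+y}-(y+bk)E_{w+y+k}$.

Fix $s\in3\alpha+\mathbb Z$. For $x\ne0$ and almost all $y$,
$$
\begin{aligned}
[F_y,[E_x,G_{s-x}]]&=L_{x+y}G_{s-x}+[E_x,E_{s-x+y}]\\
&=\bigl((2-a)s+(4a-2)x+(a+2)y\bigr)G_{s+y}.
\end{aligned}
$$
The vectors $[E_x,G_{s-x}]$ lie in $A_3(s)$, so (R) gives $a\in\{\tfrac12,-2\}$. By mirror symmetry, $b\in\{\tfrac12,-2\}$. This contradicts $a+b=-1$. ∎

## 4. Passing from the middle rows to the whole algebra

**Lemma 5.** Let $(B,t)$ be $(S(\alpha,\beta),1)$ or $(C(\alpha),2)$. Let $\theta$ be a degree-preserving linear map from the rows $-t\le j\le1$ of $A$ onto those of $B$. Suppose that $\theta$ respects all brackets that stay in these rows. Then $\theta$ extends to a graded epimorphism $A\to B$.

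*Proof.* Let $e_{x,j}$ be a basis vector of $B$ outside these rows, and let $\sigma$ be the sign of $j$. For almost all $y$, we have in $B$
$$
\begin{aligned}
[e_{y,-\sigma},e_{x,j}]&=(\delta_jy-\delta_{-\sigma}x)\,e_{x+y,\,j-\sigma},\\
[e_{y,\sigma},e_{x-y,\,j-\sigma}]&=\bigl((\delta_j-1)y-\delta_\sigma x\bigr)\,e_{x,j}.
\end{aligned}\tag{7}
$$
Both coefficients are nonzero for almost all $y$. This is clear if $\delta_j\notin\{0,1\}$. If $\delta_j\in\{0,1\}$, our choice of $j$ forces $B=S(\alpha,\beta)$ with $\beta\ne\pm1$, and then $\delta_{\pm1}\ne0$ and $x\ne0$.

By the first formula, every nonzero graded ideal of $B$ meets the rows $-t\le j\le1$. By the second, $B$ is generated by these rows. It is then generated by rows $-1,0,1$, since $B_{-2}=[B_{-1},B_{-1}]$ when $B=C(\alpha)$.

Let $\Gamma\subset A\times B$ be the subalgebra generated by the graph of $\theta$ in rows $-1,0,1$. It projects onto both factors, so $I=\{v\in B:(0,v)\in\Gamma\}$ is a graded ideal of $B$. By (G), the rows $-t\le j\le1$ of $\Gamma$ lie in the graph of $\theta$, so $I$ is zero in these rows. Hence $I=0$, and $\Gamma$ is the graph of the required map. ∎

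**Proposition 6.** For some $\beta\in K$ there is a graded epimorphism $\pi\colon A\to S(\alpha,\beta)$ that is the identity on $W$.

*Proof.* Use Proposition 4 and put $\beta=a+1$, so that $\delta_1=a$ and $\delta_{-1}=b$. Lemma 1(c) gives $W$-epimorphisms $\theta\colon A_{\pm1}\to S_{\pm1}$ with $E_x\mapsto e_{x,1}$ and $F_y\mapsto e_{y,-1}$. Let $\theta$ be the identity on $W$. By Lemma 5, it suffices to show that the equivariant map
$$\Delta\colon A_{-1}\times A_1\to W,\qquad\Delta(u,v)=[u,v]-[\theta u,\theta v],$$
is zero. Proposition 4 says that $\Delta(F_y,E_x)=0$ for all $x,y\ne0$.

The module $A_{-1}$ is generated by $F_{-\alpha}$, so it is spanned by the $F_y$ and at most one vector $L_kF_{-k}$ of weight $0$. For $x\ne0,-k$,
$$\Delta(L_kF_{-k},E_x)=L_k\Delta(F_{-k},E_x)-\Delta(F_{-k},L_kE_x)=0.$$
So the submodule $\{v\in A_1:\Delta(A_{-1},v)=0\}$ contains almost all $E_x$. By (3) it contains the generator $E_\alpha$, and therefore $\Delta=0$. ∎

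Since $\dim A_{i,j}\le1$, the kernel of $\pi$ lies in the degrees where $S=S(\alpha,\beta)$ is zero. It remains to determine this kernel.

## 5. The case $\beta\ne\pm1$

Here $\ker\pi$ lies in the exceptional degrees, so it is an ideal of weight $0$. It therefore commutes with all vectors of nonzero weight. These generate $A$, so $\ker\pi$ is central.

Each nonzero component of $\ker\pi$ has an exceptional index $(0,n)$. It gives a $2$-cocycle $\omega$ on $S$ such that $\omega(e_{x,j},e_{y,l})=0$ unless $x+y=0$ and $j+l=n$. We must show that $\omega$ has the form (2).

First we subtract a cocycle of the form (2) to arrange that
$$\omega(L_1,e_{-1,n})=\omega(L_{-1},e_{1,n})=0.\tag{8}$$
If $\delta_n=1$, the two parameters $q,r$ allow this. If $\delta_n=0$, then $\delta_{-n}=-2$, so
$$[e_{0,-n},e_{\pm1,n}]=\pm2L_{\pm1},\qquad[e_{1,n},e_{-1,n}]=0.$$
The cocycle identity for these three vectors gives $\omega(L_1,e_{-1,n})=-\omega(L_{-1},e_{1,n})$. So the single parameter $p$ suffices.

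The radical $R=\{u\in S:\omega(u,S)=0\}$ is a subalgebra, and by (8) it contains $L_{\pm1}$. The cocycle identity then says that $\omega$ is invariant under $L_{\pm1}$. For $j+l=n$ we have
$$\chi(S_j)-\chi(S_l)=(\delta_j-\delta_l)(1-\delta_j-\delta_l)=(j-l)\,\beta\,(2-\delta_n).$$
Since $\delta_n\in\{0,1\}$, we have $\beta\neq0$, and this expression is nonzero unless $j=l$.

By Lemma 2, $R$ contains every row of $S$ with at most one exception. Also $S_{\pm1}=[S_{\mp1},S_{\pm2}]$, by (7) and the simplicity of $S_{\pm1}$. So $R$ contains both $S_1$ and $S_{-1}$. These generate $S$, and hence $\omega=0$.

Thus $A\cong S(\alpha,\beta;p,q,r)$ for some $p,q,r$.

## 6. The case $\beta=\pm1$

By mirror symmetry we may assume $\beta=-1$, so that $\delta_1=-2$ and $\delta_{-1}=0$. Then
$$\ker\pi=Z\oplus\bigoplus_{j\le-2}A_j,\qquad\text{where } Z=A_{-1}(0).$$
Since $\ker\pi$ is an ideal, $Z$ commutes with $W$ and $A_1$, and $[A_1,A_{-2}]\subset Z$.

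Let $E_x$ (for all $x$) and $F_y$ (for $y\ne0$) be the homogeneous lifts of $e_{x,1}$ and $e_{y,-1}$. For $y\ne0$ and $y+k\ne0$,
$$[E_x,F_y]=2yL_{x+y},\qquad L_kF_y=yF_{y+k}.\tag{9}$$

**Step 1: $\chi(A_{-2})=0$.** This holds by definition if $A_{-2}=A_{-2}(0)$. Otherwise, Lemma 1 gives a parameter $\lambda$ and vectors $v_w\in A_{-2}(w)$. Fix $s\in-3\alpha+\mathbb Z$. For $y\ne0,s$ and almost all $x$, we have $[E_x,v_{s-y}]=0$, and so
$$\Bigl[E_x,\tfrac1{2y}[F_y,v_{s-y}]\Bigr]=L_{x+y}v_{s-y}=\bigl(s+\lambda x+(\lambda-1)y\bigr)v_{s+x}.$$
Applying (R) to $A_{-3}(s)$ gives $\lambda(\lambda-1)=0$.

**Step 2: row $-1$.** Since $\chi(A_1)=-6\neq0$, Lemma 2 shows that the invariant pairing $A_1\times A_{-2}\to Z$ is zero. Thus $[A_1,A_{-2}]=0$.

If $\alpha\in\mathbb Z$, it follows that for $x,y\ne0$,
$$0=[E_{-x-y},[F_x,F_y]]=2x\,L_{-y}F_y-2y\,L_{-x}F_x.$$
So $F_0:=y^{-1}L_{-y}F_y\in Z$ is independent of $y$. It may be zero. With this definition, (9) holds for all $y$ and $k$, and the $F_y$ span $A_{-1}$. If $\alpha\notin\mathbb Z$, these last two statements already hold.

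**Step 3: row $-2$.** Fix $s\in-2\alpha+\mathbb Z$ and put $h(x)=[F_x,F_y]$, where $y=s-x$. Apply $L_{-k}L_k$ to $h(x)$. By Step 1 and (9),
$$s(s+k)\,h(x)=\bigl(x(x+k)+y(y+k)\bigr)h(x)+xy\bigl(h(x+k)+h(x-k)\bigr).$$
Hence $h(x+k)+h(x-k)=2h(x)$ for $x\ne0,s$. By Lemma 3, $h$ has degree at most $1$. Since $h(s-x)=-h(x)$, there is $G_s\in A_{-2}(s)$ with $h(x)=(s-2x)G_s$. Thus
$$[F_x,F_y]=(y-x)G_{x+y},\qquad L_kG_s=(s+k)G_{s+k},\tag{10}$$
where the second formula follows by applying $L_k$ to the first. By (G), the $G_s$ span $A_{-2}$.

**Step 4: conclusion.** If some $G_w$ is zero, then $sG_s=L_{s-w}G_w=0$ for all $s$. So there are two possibilities.

*All $G_s$ are nonzero.* Then all $F_y$ are nonzero, by (10). Formulas (9) and (10), together with $[A_1,A_{-2}]=0$, identify the rows $-2\le j\le1$ of $A$ with those of $C(\alpha)$. Lemma 5 gives a graded epimorphism $A\to C(\alpha)$. It is an isomorphism, because every component of $C(\alpha)$ is nonzero and $\dim A_{i,j}\le1$.

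*$G_s=0$ for all $s\ne0$.* Read $F_0$ and $G_0$ as zero when they are not defined. Both commute with $W$ and $A_1$. They also commute with $F_y$ for every $y\ne0$. For $F_0$ this is (10). For $G_0$, choose $x\ne0,\pm y$; then $-2xG_0=[F_x,F_{-x}]$, and $F_y$ commutes with $F_{\pm x}$.

So $F_0$ and $G_0$ are central. By (G), $A_j=0$ for $j\le-3$, and $\ker\pi=KF_0+KG_0$. The only brackets of $A$ that differ from those of $S$ are
$$[L_k,F_{-k}]=-kF_0,\qquad[F_x,F_{-x}]=-2xG_0.$$
These have the form (2), so $A\cong S(\alpha,-1;p,q,0)$ for some $p,q$.

This completes the proof of the theorem. ∎
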